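\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb R}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\one{\mathbf 1}
\def\pv{\mathrm{p.\,v.}}
\def\K{\mathcal K}
\def\A{\mathcal A}
\def\N{\mathcal N}
\def\PP{\mathcal P}

\begin{document}

\title{\bf\Large A Necessary and Sufficient Condition for the $L^p$ Boundedness of Hilbert Transforms along Variable Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$, let $\gamma$ be an even convex curve, and suppose that $\kappa:=\gamma''/\gamma'$ is nonincreasing on $(0,\infty)$. We prove that the Hilbert transform along $(t,u(x)\gamma(t))$ is bounded on $L^p(\rr^2)$, uniformly in the measurable function $u$, if and only if, for some $A>1$,
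$$t[\kappa(t)-\kappa(At)]\ge e^{-A[1+t\kappa(t)]},\quad\forall\,t>0.$$
The same criterion holds for the associated Carleson operator, and for odd curves with doubling derivative. Curves that are infinitely flat or grow exponentially are allowed. Without monotonicity, we show that $t\kappa(t)\approx1$ is sufficient, whereas the classical doubling condition is not, even when $t\kappa(t)$ is bounded.
\end{abstract}

\section{Introduction}

By a \emph{convex curve} we mean an even or odd function $\gamma\in C(\rr)$ with $\gamma(0)=0$ which is $C^2$ on $(0,\infty)$ and satisfies $\gamma'>0$ and $\gamma''\ge0$ there. For a measurable $u:\rr\to\rr$ and Schwartz functions $f,g$, the \emph{Hilbert transform} along $u(x)\gamma$ and the associated \emph{Carleson operator} are
$$H_{u,\gamma}f(x,y):=\pv\int_\rr f(x-t,y-u(x)\gamma(t))\,\frac{dt}t,\qquad
\mathcal C_{u,\gamma}g(x):=\pv\int_\rr e^{iu(x)\gamma(t)}g(x-t)\,\frac{dt}t .$$
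We ask for which curves they are bounded on $L^p$ \emph{uniformly}, that is, with a bound independent of $u$. Our answers are in terms of
$$\kappa(t):=\frac{\gamma''(t)}{\gamma'(t)},\quad t>0.$$

\begin{theorem}\label{T1}
Let $p\in(1,\infty)$ and let $\gamma$ be a convex curve with $\kappa$ nonincreasing. Consider the following statements.
\begin{enumerate}
\item[\rm(a)] There is $A>1$ such that $t[\kappa(t)-\kappa(At)]\ge e^{-A[1+t\kappa(t)]}$ for all $t>0$.
\item[\rm(b)] $H_{u,\gamma}$ is uniformly bounded on $L^p(\rr^2)$.
\item[\rm(c)] $\mathcal C_{u,\gamma}$ is uniformly bounded on $L^p(\rr)$.
\end{enumerate}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $\gamma$ is even, or if $\gamma$ is odd and $\inf_{t>0}t\kappa(t)>0$, the three statements are equivalent.
\end{theorem}

The next two theorems do not assume that $\kappa$ is monotone.

\begin{theorem}\label{T2}
Let $\gamma$ be a convex curve. Suppose that there are $A>1$ and $c>0$ such that
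\begin{equation}\label{S}
|\kappa(\tau)-\kappa(t)|\ge c/\tau
\end{equation}
whenever $t\ge A\tau$ and either $t\le1/A$ or $\tau\ge A$. Then {\rm(b)} and {\rm(c)} hold for all $p\in(1,\infty)$. In particular, they hold if $t\kappa(t)$ lies between two positive constants near $0$ and near $\infty$.
\end{theorem}

\begin{theorem}\label{T3}
Let $\gamma$ be a convex curve with $\gamma(2t)=4\gamma(t)$ whose graph contains a line segment. Then {\rm(b)} and {\rm(c)} fail for every $p\in(1,\infty)$.
\end{theorem}

Constants implied by $\ls$ and $\approx$ depend only on $\gamma$ and the Lebesgue exponents. For an operator $T$, $\|T\|_q$ is its norm on $L^q$. We write $M$ for the Hardy--Littlewood maximal operator, and $M_1,M_2$ when it acts in $x,y$.

\begin{remark}
Yu and Li \cite[Theorems 1.1 and 1.2]{YL} proved (b) and (c) for $C^3$ curves under four hypotheses: (i) $\gamma'(2t)/\gamma'(t)$ is decreasing and bounded; (ii) $t\kappa(t)\ls1$; (iii) $|\kappa'(t)|\gs t^{-2}$; (iv) $\gamma'''/\gamma''$ is strictly monotone or constant. Since $\kappa\ge0$, (iii) forces $-\kappa'(t)\gs t^{-2}$, and so $t[\kappa(t)-\kappa(2t)]\gs1$. Thus (iii) alone implies (a), and (i), (ii), (iv) can all be deleted. Alternatively, by Theorem \ref{T2}, one can keep (ii) and replace the other three by $t\kappa(t)\gs1$.
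\end{remark}

\begin{remark}\label{ex}
Condition (a) holds for $\gamma(t)=\cosh t-1$ and for the flat curves with $\gamma'(t)=te^{-1/t}$ or $\gamma'(t)=e^{t-1/t}$. It holds for $\gamma'(t)=e^t(1-e^{-t})$ but fails for $\gamma'(t)=e^t(1-e^{-t^2})$. Theorem \ref{T2} covers $\gamma'(t)=te^{t^2}$. For Theorem \ref{T3}, take $\gamma(0)=\gamma'(0)=0$ and let $\gamma''\not\equiv0$ be a smooth nonnegative function on $(0,\infty)$ with $\gamma''(2t)=\gamma''(t)$ that vanishes on an interval.
\end{remark}

We now describe earlier work. First, let $u$ be constant, and consider the doubling condition
\begin{equation}\label{D}
\gamma'(At)\ge2\gamma'(t)\quad\text{for some }A>1\text{ and all }t>0.
\end{equation}
It implies $L^p$ boundedness for $1<p<\infty$, and for even curves it is also necessary \cite{NVWW,CC}. For nonincreasing $\kappa$ it is equivalent to $\inf t\kappa(t)>0$. It is natural to expect that \eqref{D} still suffices for measurable $u$. Theorems \ref{T1} and \ref{T3} disprove this in two different ways. For the maximal function along the curve, Kim and Oh \cite{KO} have a positive result under doubling when $1\le u\le2$.

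Second, let $u$ be measurable. For power curves, (c) is due to Stein and Wainger \cite{SW} and Guo \cite{G}, and (b) to Guo, Hickman, Lie and Roos \cite{GHLR}. After \cite{YL}, Lie \cite{Lie} obtained a general theorem for curves $\gamma(x,t)$, which need not be products or convex; see also Wan \cite{W}. For convex products $u(x)\gamma(t)$, Lie's hypotheses amount to $t\kappa(t)\approx1$ near $0$ and $\infty$, some further regularity, and the non-degeneracy condition $|1/\kappa(t)-1/\kappa(\tau)|\gs|t-\tau|$ for $t\approx\tau$. Theorem \ref{T2} removes the last two requirements. Lie also names the exclusion of curves with $\gamma(2t)/\gamma(t)$ unbounded as a limitation of his theorem.

Third, for such curves, to our knowledge, $H_{u,\gamma}$ had been bounded only for special coefficients. Carbery, Wainger and Wright \cite{CWW} treated $u(x)=x$ on $L^p$ when $t\kappa(t)$ is decreasing and bounded below. Polynomial $u$ were treated on $L^2$ by Bennett \cite{Be} under the same hypothesis, and by Chen and Zhu \cite{CZ} when $-\kappa'(t)\gs t^{-2}$. Each of these hypotheses implies (a), so these results now extend to all measurable $u$ and all $p\in(1,\infty)$. The theorem of Li and Yu \cite{LY} for polynomial $u$ does not extend, since the curve $\gamma'(t)=e^t(1-e^{-t^2})$ satisfies its hypotheses. We do not settle the odd curves with $\inf t\kappa(t)=0$. They include $\gamma(t)=t$, for which Bateman and Thiele \cite{BT} proved (b) when $p>3/2$.

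The proofs in \cite{GHLR,YL,Lie} rest on exponential decay in the size of the phase, which fails under our hypotheses. Indeed, if $\gamma'(t)=e^{bt}$ on an interval and $u(x)=e^{-bx}$, then $u(x)\gamma'(x-z)$ does not depend on $x$ there. The new point is that a set of points $x$ can resonate in this way for essentially one value of $b$ only, so the resonant part can be removed and estimated directly. We borrow the splitting by the size of the phase and the use of shifted maximal operators from \cite{GHLR,YL}, the $TT^*$ argument from \cite{SW}, and the bootstrap from Nagel, Stein and Wainger \cite{NSW}. Our selection of dense sets is in the spirit of Fefferman \cite{F}. The mechanism behind Theorem \ref{T3} is that of Christ, Grafakos, Honz\'ik and Seeger \cite{CGHS}; see also \cite{GRSY}.

Section \ref{s2} develops the main estimate and proves Theorem \ref{T2}. Theorem \ref{T1} is proved in Section \ref{s3}, and Theorem \ref{T3} in Section \ref{s4}.

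\section{Proof of Theorem \ref{T2}}\label{s2}

\subsection{Reduction to the high frequency part}

In this section $\gamma$ is any convex curve. To see that (b) implies (c), apply (b) to $g(x)e^{-iy}\chi(y/R)$ with $0\ne\chi\in C_c^\infty$, replace $y$ by $Ry$, and let $R\to\infty$, using Fatou's lemma.

To prove (b), we may assume that $u>0$, by splitting $\rr$ according to the sign of $u$ and reflecting in $y$. Put $v:=\log u$. Let $D_j:=[2^j,2^{j+1})$, and call $j=j(t)$ the \emph{scale} of $t\in D_j$. By Fatou's lemma we may restrict $|t|$ to finitely many consecutive scales.

Let $P_l$ be smooth Littlewood--Paley projections in $y$, with $\sum_lP_l=\mathrm{Id}$ and symbols supported in $2^{l-1}\le|\eta|\le2^{l+1}$. We prove our estimates for Schwartz functions with only finitely many $P_lf\neq0$, and extend them by density. Define
$$Z=Z(x,t,l):=2^lu(x)\gamma(|t|).$$
By convexity, $Z/t$ is nondecreasing in $t>0$, and $t\gamma'(t)\ge\gamma(t)$.

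If $Z\le1$, then
$$|P_lf(x-t,y-u(x)\gamma(t))-P_lf(x-t,y)|\ls Z\,M_2P_lf(x-t,y).$$
Also $Z\le|t|/\tau$, where $\tau>0$ solves $Z(x,\tau,l)=1$. Hence the part of $H_{u,\gamma}P_lf$ on which $Z\le1$ is $O(H_1^*P_lf+M_1M_2P_lf)$, where $H_1^*$ is the maximal truncated Hilbert transform in $x$. The sum of these parts is bounded on $L^p$ by Littlewood--Paley theory and the $\ell^2$-valued inequalities for $H_1^*$, $M_1$ and $M_2$.

In the part with $Z>1$, reflection allows us to take $t>0$. For a bounded measurable function $a$, set
$$T[a]f(x,y):=\sum_l\int_0^\infty a(x,t,l)\,P_lf(x-t,y-u(x)\gamma(t))\,\frac{dt}t .$$
For a set $\Omega$ of triples $(x,t,l)$, write $T_\Omega:=T[\epsilon_{j(t)}\one_\Omega]$, where $|\epsilon_j|\le1$ are arbitrary numbers. All bounds will be uniform in them. We say that a finite set $S$ of scales \emph{has property $\PP(p)$} if
$$\|T_{\{j(t)\in S,\ Z>1\}}\|_p\ls1 .$$
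To prove (b), it suffices to split any finite set of scales into $O(1)$ sets with this property.

\subsection{Some lemmas}

\begin{lemma}\label{Lq}
Let $|a|\le1$ and $q\in(1,\infty)$.
\begin{enumerate}
\item[\rm(i)] If $a$ vanishes unless $t\in D_{j_0(x)}$, with $j_0$ measurable, then $\|T[a]\|_q\ls1$.
\item[\rm(ii)] If $a$ vanishes unless $1<Z\le2^K$, with $K\ge1$, then $\|T[a]\|_q\ls K^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Minkowski's inequality and Mikhlin's theorem in $y$, the norm $\|T[a]f(x,\cdot)\|_q$ is at most a constant times the maximal function of $x\mapsto\|f(x,\cdot)\|_q$.

(ii) For a sequence with $|\sigma_i|\le N$, where $N\ge2$, let
$$M^\sigma g(z):=\sup_{i\in\mathbb Z}\int_0^1|g(z-2^i(\sigma_i+h))|\,dh .$$
We use the following variant of \cite[Theorem 3.1]{GHLR}: $M^\sigma$ has norm $O(\log N)$ on $L^q(\rr;\ell^2)$. To verify it, take $\varphi\in C_c^\infty(-1,2)$ with $\varphi\ge\one_{[0,1]}$. Convolution with the $\ell^\infty$-valued kernel $(2^{-i}\varphi(2^{-i}z-\sigma_i))_i$ is bounded on $L^\infty$. Its H\"ormander integral at a displacement $w$ is
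$$\ls\sum_{(N+2)2^i\ge|w|}\min\{1,2^{-i}|w|\}\ls\log N .$$
Vector-valued Calder\'on--Zygmund theory \cite{BCP} gives the bound on $L^r$ for every $r\in(1,\infty)$, and then, starting from $L^2(\ell^2)$, on $L^q(\ell^2)$.

For fixed $(x,l)$, the set $\{1<Z\le2^K\}$ meets at most $K+2$ scales. At the cost of this factor, assume that $a$ lives on one scale $j=j(x,l)$. Fix $1<r<\min\{q,2\}$ and a power of two $N\approx2^{K(1+r')}$. Cut $D_j$ into $N$ equal intervals $D_{j,n}$, $0\le n<N$. Call $n$ \emph{regular} if $\min\{Z,2^K\}$ maps $D_{j,n}$ into $[\sigma,\sigma+1]$, where $\sigma=\sigma(x,l,n)$ is its value at the left endpoint. At most $2^K$ indices are irregular.

Put $g_l:=|P_lf|+2^{-l}|\partial_yP_lf|$. The supremum of $|P_lf|$ over a vertical interval of length $2^{-l}$ is at most the mean of $g_l$ over it. Therefore a regular $n$ contributes at most
$$N^{-1}M_2^{\sigma'}M_1^{\sigma''}g_l(x,y)$$
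to the $l$-th term of $T[a]f$, where $\sigma'_{-l}:=\sigma(x,l,n)$ and $\sigma''_i:=N+n$. Apply the bound for $M^\sigma$ in $y$, with $x$ and $n$ fixed, and then in $x$. After summation in $n$, the $L^q(\ell^2)$ norm of these terms is $O(K^2\|f\|_q)$.

On the irregular intervals the integrand is $O(2^KM_2g_l(x-t,y)/t)$. By H\"older's inequality, they contribute
$$\ls2^K(2^K/N)^{1/r'}\big[M_1(M_2g_l)^r\big]^{1/r}\ls\big[M_1(M_2g_l)^r\big]^{1/r}.$$
The Fefferman--Stein and Littlewood--Paley inequalities complete the proof.
\end{proof}

\begin{lemma}\label{osc}
Let $F_1,F_2\ge0$ be monotone $C^1$ functions on an interval $J$. Suppose that $\pm\Phi'=F_1\pm F_2$ for some choice of signs, and that $|\Phi'|\ge\delta\max\{F_1,F_2,\rho\}$, where $0<\delta\le1$ and $\rho>0$. Then
$$\Big|\int_Je^{i\Phi}w\Big|\ls\frac1{\delta^2\rho}\Big(\sup_J|w|+\int_J|w'|\Big).$$
\end{lemma}

\begin{proof}
Integrate by parts, and note that
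$$\int_J\frac{|\Phi''|}{|\Phi'|^2}\le\delta^{-2}\sum_{k=1}^2\int_J\frac{|F_k'|}{\max\{F_k,\rho\}^2}\le\frac4{\delta^2\rho}.\qedhere$$
\end{proof}

For the $L^2$ theory, fix $l$ and $\eta$ with $2^{l-1}\le|\eta|\le2^{l+1}$. Given a measurable family of possibly empty intervals $J_x\subset D_{j_x}$, consider
\begin{equation}\label{V}
Vg(x):=\int_{J_x}e^{-i\eta u(x)\gamma(t)}g(x-t)\,\frac{dt}t=:\int_\rr\phi_x(z)g(z)\,dz .
\end{equation}
Suppose that every $t$-section of $\Omega$ is a union of at most $N$ intervals, each within one scale. By Plancherel's theorem in $y$, $\|T_\Omega\|_2\ls N\sup\|V\|_2$, the supremum being over operators \eqref{V} whose intervals lie in these sections.

We always have $|Vg|\ls Mg$. If each $J_x$ is replaced by a subset of measure at most $\beta2^{j_x}$, H\"older's inequality gives $|Vg|\ls\beta^{1/3}(M|g|^{3/2})^{2/3}$, and hence
\begin{equation}\label{Ho}
\|V\|_2\ls\beta^{1/3}.
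\end{equation}
The frequency of $\phi_x$ at $z=x-t$ has modulus
$$\xi_x(z):=|\eta|u(x)\gamma'(x-z)\ge2^{-j_x-2}Z(x,t,l).$$

Let $\K_j:=\kappa([2^j,2^{j+1}])$, a compact interval. A measurable set $E$ is \emph{$(j,\delta)$-resonant} if it lies in a dyadic interval of length $2^j$ and, for any $x,x'\in E$, there is $b\in\K_j$ with
$$|v(x')-v(x)+b(x'-x)|\le\delta .$$

\begin{lemma}\label{one}
Let $\mu,\delta\in(0,1]$ and $j_x\equiv j$. Suppose that $Z\ge\delta^{-2}\mu^{-1}$ on each $J_x$, and that every $(j,\delta)$-resonant subset of $\{x:J_x\ne\emptyset\}$ has measure at most $8\mu2^j$. Then $\|V\|_2\ls\mu^{1/4}$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is small. Write $x\prec x'$ if $v(x')-v(x)+b(x'-x)>\delta$ for all $b\in\K_j$. This is a strict partial order, and its measurable antichains in a dyadic interval $I$ of length $2^j$ are resonant. If $x\prec x'$, the mean value theorem gives $\log\xi_{x'}-\log\xi_x>\delta$ on the common support of $\phi_x$ and $\phi_{x'}$. Lemma \ref{osc} then yields $|\langle\phi_x,\phi_{x'}\rangle|\ls\mu2^{-j}$. Also $\|\phi_x\|_2^2\le2^{-j}$.

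On $I$, the function $Vg$ depends only on $g\one_{5I}$. So it suffices to prove that $\int_I|Vg|^2\ls\mu^{1/2}2^j$ when $\|g\|_2^2=2^j$. In this case $|Vg|\le1$.

Let $E$ be a compact subset of $\{x\in I:|Vg(x)|>\mu^{1/4}\}$ on which $v$ is continuous. If $x_1\prec\dots\prec x_n$ lie in $E$, then for suitable unimodular $c_k$,
$$n^2\mu^{1/2}\le2^j\Big\|\sum_kc_k\phi_{x_k}\Big\|_2^2\le n+C\mu n^2 .$$
Thus $n\le2\mu^{-1/2}$. As in Mirsky's theorem \cite{Mi}, sort the points of $E$ by the length of the longest chain in $E$ that ends at them. This splits $E$ into at most $2\mu^{-1/2}$ antichains, which are Borel sets because $\prec$ is open in $E\times E$. Hence $|E|\le16\mu^{1/2}2^j$. By Lusin's theorem the whole level set obeys this bound, and the estimate follows.
\end{proof}

\begin{lemma}\label{many}
Let $\mu,\omega\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] If $j_x<j_{x'}$, $\operatorname{dist}(\K_{j_x},\K_{j_{x'}})\ge\omega2^{-j_x}$, and $Z\ge\omega^{-2}\mu^{-3}$ on $J_x$, then
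\begin{equation}\label{cross}
|\langle\phi_x,\phi_{x'}\rangle|\ls\mu2^{-j_{x'}}.
\end{equation}
\item[\rm(ii)] If \eqref{cross} holds whenever $j_x<j_{x'}$, and $\|\one_{\{j_x=j\}}V\|_2\ls\mu^{1/4}$ for every $j$, then $\|V\|_2\ls\mu^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the common support, the derivative of $\log(\xi_x/\xi_{x'})$ is $\kappa(x'-z)-\kappa(x-z)$. It has constant sign and modulus at least $\omega2^{-j_x}$. Hence $|\log(\xi_x/\xi_{x'})|>\mu\omega$ outside an interval of length $2\mu2^{j_x}$. Estimate trivially on this interval. On the remaining two intervals, use Lemma \ref{osc} with $\delta=\mu\omega/2$.

(ii) Expand $\|V^*g\|_2^2$. The terms with $j_x=j_{x'}$ give $O(\mu^{1/2}\|g\|_2^2)$. The inner product in \eqref{cross} vanishes unless $|x-x'|\le2^{j_{x'}+1}$, so the other terms give $O(\mu\int|g|\,Mg)$.
\end{proof}

Let a finite set $S$ of scales be partitioned into \emph{classes}, and let $\omega_j\in(0,1]$ for $j\in S$. We call the classes \emph{$(\omega_j)$-separated} if
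$$\operatorname{dist}(\K_i,\K_j)\ge2^{-i}\max\{\omega_i,\omega_j\}\quad\text{whenever $i<j$ lie in different classes.}$$

\begin{lemma}\label{select}
Suppose that the classes are $(\omega_j)$-separated, and let $\mu\in(0,1]$. There are measurable sets $Y_j\subset\rr$, $j\in S$, such that:
\begin{enumerate}
\item[\rm(i)] $Y_i\cap Y_j=\emptyset$ if $i$ and $j$ lie in different classes;
\item[\rm(ii)] every $(j,\mu^2\omega_j)$-resonant set disjoint from $Y_j$ has measure at most $4\mu2^j$;
\item[\rm(iii)] $|Y_j\cap I|\ge\mu|I|$ for every dyadic interval $I$ of length $2^j$ that meets $Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run through $j\in S$ in increasing order. At step $j$, in each dyadic interval of length $2^j$, remove $(j,\mu^2\omega_j)$-resonant sets of measure at least $\mu2^j$ from the points still present, for as long as this is possible. For a class $\Lambda$, let $X_\Lambda$ be the union of the sets removed at the steps in $\Lambda$. For $j\in\Lambda$, let $Y_j$ be the union of the sets $X_\Lambda\cap I$ over the dyadic intervals $I$ of length $2^j$ with $|X_\Lambda\cap I|\ge\mu|I|$. Then (i) and (iii) hold.

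Let $E\subset I$ be as in (ii), where $|I|=2^j$ and $j\in\Lambda$. Then $|E\cap X_\Lambda|\le\mu|I|$, and the part of $E$ that survives step $j$ also has measure at most $\mu|I|$. Every other point of $E$ lies in a set $E'\subset I$ removed at a step $i<j$ with $i\notin\Lambda$.

If $x,x'\in E\cap E'$, subtracting the two resonance relations gives
$$|x-x'|\operatorname{dist}(\K_i,\K_j)\le\mu^2(\omega_i+\omega_j).$$
Therefore $|E\cap E'|\le2\mu^22^i\le2\mu|E'|$. The sets $E'$ are disjoint, so together they contribute at most $2\mu|I|$.
\end{proof}

\subsection{$L^p$ estimate for separated scales}

\begin{proposition}\label{far}
Suppose that the partition of $S$ into singletons is $(\omega_j)$-separated, and let $\Omega:=\{j(t)\in S,\ Z>\omega_{j(t)}^{-4}\}$. Then $\|T_\Omega\|_p\ls1$ for every $p\in(1,\infty)$.
\end{proposition}

\begin{proof}
For each integer $s\ge1$, let $Y_j^s$ be the sets of Lemma \ref{select} with $\mu=2^{-s}$. Put
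$$G_s:=\{Z\le2^{10s}\}\cup\{x\in Y^s_{j(t)}\},\qquad\Omega_s:=(\Omega\cap G_s)\setminus\bigcup_{s'<s}G_{s'}.$$
The sets $\Omega_s$ partition $\Omega$. Each $x$ lies in at most one $Y_j^s$, so Lemma \ref{Lq} gives $\|T_{\Omega_s}\|_q\ls s^3$ for every $q\in(1,\infty)$.

Each $t$-section of $\Omega_{s+1}$ meets $O(s)$ scales, each in an interval. On $\Omega_{s+1}$ we have $x\notin Y_j^s$ and
$$Z\ge\max\{2^{10s},\omega_j^{-4}\}\ge\mu^{-5}\omega_j^{-2},$$
where $j=j(t)$ and $\mu=2^{-s}$. Lemma \ref{one} with $\delta=\mu^2\omega_j$ and Lemma \ref{many} now give $\|T_{\Omega_{s+1}}\|_2\ls s2^{-s/4}$. Interpolate and sum in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may take $c\le2$. All but $O(1)$ of the intervals $D_j$ lie in $(0,1/A]$ or in $[A,\infty)$, and Lemma \ref{Lq}(i) handles the exceptions. Split each of the two remaining groups of scales by residues modulo $n$, where $2^{n-1}\ge A$. By \eqref{S}, in each resulting set the singletons are separated with $\omega_j=c/2$. Proposition \ref{far} and Lemma \ref{Lq}(ii) give $\PP(p)$.

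Finally, $c_1\le t\kappa(t)\le c_2$ implies \eqref{S} with $c=c_1/2$, once $A\ge2c_2/c_1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s3}

\subsection{Reduction to the exponential part}

Assume (a). It remains true when $A$ is increased, so let $A=2^n$. It implies that $t\kappa(t)\ge c_0:=e^{-2A}$. Put $\omega:=c_0/8$. Call a scale $j$ \emph{steady} if $\kappa(2^{j+1})\ge\frac12\kappa(2^{j-1})$.

List the unsteady scales under consideration in increasing order, and split them into three sets by taking every third one. If $i<j$ are in the same set, there is an unsteady $k$ with $i+2\le k\le j-1$. Thus $\kappa(2^j)\le\frac12\kappa(2^{i+1})$, and $\operatorname{dist}(\K_i,\K_j)\ge\omega2^{-i}$. These three sets have property $\PP(p)$ by Proposition \ref{far} and Lemma \ref{Lq}(ii).

For steady $j$, define $m=m(j)\in\mathbb Z$ by $2^{-m}\le\kappa(2^j)<2^{1-m}$, and let $L_j:=2^{j-m}$. Then $m(j)$ is nondecreasing, $L_j\ge c_0/2$, and
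\begin{equation}\label{steady}
\K_j\subset[2^{-m-1},2^{1-m}],\qquad\kappa\le2^{2-m}\ \text{ on }[2^{j-1},2^{j+1}].
\end{equation}
From now on $S$ is a finite set of steady scales on which $j\bmod(n+1)$ and $m(j)\bmod3$ are constant. Its classes are $\Lambda_m:=\{j\in S:m(j)=m\}$. We must prove $\PP(p)$ for $S$.

If $i<j$ lie in different classes, \eqref{steady} gives
\begin{equation}\label{sep}
\operatorname{dist}(\K_i,\K_j)\ge2^{-m(i)-2}\ge\omega2^{-i}.
\end{equation}
If they lie in the same class, then $L_i\le L_j$, and (a) at $t=2^{i+1}$ gives
$$\operatorname{dist}(\K_i,\K_j)\ge2^{-i-1}e^{-A(1+4L_i)}.$$
Hence, for a large constant $B$ depending only on $A$, the singletons of $S$ are separated with $\omega_j=e^{-BL_j/4}$. By Proposition \ref{far}, it remains to bound $T_\N$, where
$$\N:=\{(x,t,l):\ j(t)\in S,\ 0<\log Z\le BL_{j(t)}\}.$$

We record two facts. Since $\gamma'(t)\ge\int_0^t\kappa\gamma'\ge\kappa(t)\gamma(t)$, we have $\gamma'/\gamma\ge\kappa$, and so $\gamma'/\gamma$ is nonincreasing. If $t\in D_j$, $j\in\Lambda_m$ and $h:=\min\{2^{j-1},2^m\}\approx2^m$, then $\gamma(t)\ge h\gamma'(t-h)\ge e^{-4}h\gamma'(t)$ by \eqref{steady}. For such $t$ we therefore have
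\begin{equation}\label{freq}
\partial_t\log Z=\frac{\gamma'(t)}{\gamma(t)}\approx2^{-m},\qquad\xi_x(x-t)\approx2^{-m}Z .
\end{equation}
Next let $\alpha=\alpha(x,l,m):=\log Z(x,2^{\min\Lambda_m},l)$. For fixed $l$ and $m$, this is $v(x)$ plus a constant. By \eqref{freq} and the monotonicity of $\gamma'/\gamma$, we have $0\le\log Z-\alpha\ls L_j$ for $t\in D_j$. Hence
\begin{equation}\label{alpha}
1+|\alpha|\ls L_{j(t)}\quad\text{on }\N .
\end{equation}

By \eqref{sep}, Lemma \ref{select} applies to the classes $\Lambda_m$, with $\omega_j=\omega$ and $\mu=2^{-s}$. Call the resulting sets $Y_j^s$. With $j=j(t)$ and $m=m(j)$, define
\begin{gather*}
R_s:=\big\{(x,t,l)\in\N:\ x\in Y_j^s,\ \ \log Z\ge2^{-s}L_j,\ \ 1+|\alpha|\ge2^{-s}L_j\big\},\\
G_s:=R_s\cup\{Z\le\omega^{-2}2^{5s}\},\qquad\Omega_s:=(\N\cap G_s)\setminus\bigcup_{s'<s}G_{s'},\qquad\Omega_s':=\Omega_s\cap R_s .
\end{gather*}
The sets $\Omega_s$, $s\ge1$, partition $\N$. For fixed $(x,l)$, the set $R_s$ involves only one class, and so only $O(s)$ scales, by \eqref{alpha}. Since $Z$ increases with $t$, each $t$-section of $\Omega_s'$, or of $\Omega_s\setminus R_s$, meets $O(s)$ scales, each in an interval.

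\subsection{$L^2(\rr^2)$ estimate}

We claim that
\begin{equation}\label{L2}
\|T_{\Omega_s}\|_2\ls s^22^{-s/4}.
\end{equation}
This is clear for $s=1$. For $\Omega_{s+1}$, it suffices to prove that $\|V\|_2\ls s\mu^{1/4}$, where $\mu=2^{-s}$ and the intervals of $V$ lie in the sections of $\N\setminus G_s$. Note that $Z>\omega^{-2}\mu^{-5}$ on these intervals.

By \eqref{freq}, the part of $J_x$ on which $\log Z<\mu L_{j_x}$ has length $O(\mu2^{j_x})$, and \eqref{Ho} handles it. So assume that $\log Z\ge\mu L_{j_x}$ on $J_x$. If $J_x\ne\emptyset$ and $j_x=j\in\Lambda_m$, then
$$x\notin Y_j^s\quad\text{or}\quad1+|\alpha(x,l,m)|<\mu L_j .$$
If $x,x'$ both satisfy the second alternative and lie in a $(j,\mu^2\omega)$-resonant set, then
$$2^{-m-1}|x-x'|\le|v(x)-v(x')|+1\le2\mu L_j,$$
that is, $|x-x'|\le4\mu2^j$. Together with Lemma \ref{select}(ii), this verifies the hypothesis of Lemma \ref{one}. Thus $\|\one_{\{j_x=j\}}V\|_2\ls\mu^{1/4}$.

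For scales in different classes, \eqref{cross} follows from \eqref{sep} and Lemma \ref{many}(i). Suppose that $j_x$ and $j_{x'}$ are in the same class and $j_{x'}\ge j_x+s+C$, with $C$ a large integer. Then $\log Z\le BL_{j_x}$ on $J_x$, while $\log Z\ge2^CL_{j_x}$ on $J_{x'}$. By \eqref{freq}, $\xi_{x'}\ge2\xi_x$ on the common support, and Lemma \ref{osc} gives \eqref{cross} again. Splitting $V$ according to $j_x\bmod(s+C)$ and applying Lemma \ref{many}(ii) proves the claim.

\subsection{$L^p(\rr^2)$ estimate}

By \eqref{L2}, $S$ has property $\PP(2)$. Lemma \ref{Lq}(ii) gives $\|T_{\Omega_s\setminus R_s}\|_q\ls s^3$ for all $q\in(1,\infty)$. Interpolation with \eqref{L2} therefore shows that
\begin{equation}\label{int}
\text{if }\|T_{\Omega_s'}\|_q\ls s^2\text{ for all }s,\text{ then $S$ has $\PP(p)$ for all $p$ strictly between $2$ and $q$.}
\end{equation}
Define the positive operators
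$$\A_jf(x,y):=\int_{D_j}f(x-t,y-u(x)\gamma(t))\,\frac{dt}t .$$

\begin{lemma}\label{max}
If $S$ has property $\PP(p)$, then $\sup_{j\in S}|\A_j\,\cdot\,|$ is bounded on $L^p$ and $\sup_{j\in S}|\A_j^*\,\cdot\,|$ is bounded on $L^{p'}$.
\end{lemma}

\begin{proof}
Write $\A_j=T[\one_{D_j}\one_{Z>1}]+T[\one_{D_j}\one_{Z\le1}]$. By $\PP(p)$, duality and Khintchine's inequality, the square function of the first terms is bounded on $L^p$, and that of their adjoints is bounded on $L^{p'}$.

In the second term, the sum of the $P_l$ with $Z\le1$ is convolution in $y$ with a normalized Schwartz bump of width at least $u(x)\gamma(t)$. Translation by $u(x)\gamma(t)$ preserves the bounds for such a bump. Thus the second term and its adjoint are both dominated by a multiple of $M_1M_2$.
\end{proof}

\noindent{\bf Case A: $p<2$.} Suppose that $\PP(p)$ holds for some $p\in(1,2]$, and let $j_l:\rr\to S$ be measurable. The map $(g_l)\mapsto(\A_{j_l(x)}g_l)$ is bounded on $L^p(\ell^\infty)$ by Lemma \ref{max} and positivity. It is bounded on $L^r(\ell^r)$ for every $r>1$ by Minkowski's inequality and the maximal theorem. By interpolation, it is bounded on $L^q(\ell^2)$ whenever $2\le q'<2p'$.

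Each section of $\Omega_s'$ meets $O(s)$ scales, so Littlewood--Paley theory gives $\|T_{\Omega_s'}\|_q\ls s$ for these $q$. By \eqref{int}, $\PP(q)$ holds whenever $2\le q'<2p'$. Iterating from $p=2$ gives $\PP(p)$ for all $p\in(1,2]$.

\medskip
\noindent{\bf Case B: $p>2$ and $S$ is a single class.} Here we use the frequency in $x$.

\begin{lemma}\label{class}
Suppose that $\Lambda_m$ has property $\PP(p)$ for some $p\ge2$, and let $q=2p$. Let $\Omega$ be a set of triples on which $j(t)\in\Lambda_m$ and $2^{-s}L_{j(t)}\le\log Z\le BL_{j(t)}$. Assume that each $t$-section of $\Omega$ meets $O(s)$ scales, each in an interval. Then $\|T_\Omega\|_q\ls s^2$.
\end{lemma}

\begin{proof}
For $0\le w\in L^{p'}$ we have $\int|\A_jg|^2w\le\int|g|^2\A_j^*w$. So Lemma \ref{max} implies that
\begin{equation}\label{vv}
\Big\|\Big(\sum_{j\in\Lambda_m,\,l}|\A_jg_{j,l}|^2\Big)^{1/2}\Big\|_q\ls\Big\|\Big(\sum_{j,l}|g_{j,l}|^2\Big)^{1/2}\Big\|_q .
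\end{equation}
Let $T_j:=T_{\Omega\cap\{t\in D_j\}}$. By \eqref{freq}, the frequencies $\xi_x$ occurring in $T_j$ lie in an interval $[\xi_-,\xi_+]$ with
$$\xi_-\approx2^{-m}\exp(2^{-s}L_j),\qquad\xi_+\approx2^{-m}\exp(BL_j).$$
Let $\Delta_j$ be the sum of those Littlewood--Paley projections in $x$ whose symbols meet $\{\xi_-/4\le|\xi|\le4\xi_+\}$. The projection at frequency $2^i$ occurs in $\Delta_j$ only if $\nu\ls L_j\ls2^s\nu$, where $\nu:=\max\{1,i+m\}$. It therefore occurs for $O(s)$ values of $j$, and product Littlewood--Paley theory gives
$$\Big\|\Big(\sum_{j,l}|\Delta_jP_lf|^2\Big)^{1/2}\Big\|_q\ls s\|f\|_q .$$
By Littlewood--Paley theory in $y$, the Cauchy--Schwarz inequality in $j$, and \eqref{vv}, we obtain $\|\sum_jT_j\Delta_j\|_q\ls s^{3/2}$.

By Lemma \ref{Lq}(i), $\|T_j(1-\Delta_j)\|_r\ls1$ for all $r\in(1,\infty)$. We claim that
\begin{equation}\label{err}
\|T_j(1-\Delta_j)\|_2\ls L_j^{-1/2}.
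\end{equation}
Since $L_j=2^{j-m}\gs1$, interpolation and summation in $j$ then finish the proof.

To prove \eqref{err}, we may assume that $L_j$ is so large that $2^{-j}\le\xi_-/4$. Let $V$ be an operator \eqref{V} arising from $T_j$, and let $\hat g$ vanish for $\xi_-/4\le|\xi|\le4\xi_+$. Choose a Schwartz function $\chi$ with $\chi\ge1$ on $[1,2]$ and $\operatorname{supp}\hat\chi\subset[-1,1]$. Then $Vg(x)=\int k_xg_x$, where
$$k_x(t):=\frac{\one_{J_x}(t)e^{-i\eta u(x)\gamma(t)}}{t\chi(2^{-j}t)},\qquad g_x(t):=\chi(2^{-j}t)g(x-t).$$
The transform $\widehat{g_x}$ vanishes for $\xi_-/2<|\xi|<2\xi_+$. For all other $\xi$, Lemma \ref{osc} gives $|\widehat{k_x}(\xi)|\ls2^{-j}(|\xi|+2^{-m})^{-1}$. Hence $|Vg(x)|\ls2^{-j+m/2}\|g_x\|_2$. Since $\int\|g_x\|_2^2\,dx\approx2^j\|g\|_2^2$, \eqref{err} follows.
\end{proof}

When $S$ is a single class, Lemma \ref{class} and \eqref{int} show that $\PP(p)$ implies $\PP(\tilde p)$ for $2\le\tilde p<2p$. By iteration, every class has property $\PP(p)$ for all $p\in[2,\infty)$, with uniform bounds. In particular, the conclusion of Lemma \ref{class} holds for every $q\in[4,\infty)$.

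\medskip
\noindent{\bf Case C: $p>2$ and $S$ is arbitrary.} Fix $s$ and $q\ge4$. Let
$$U_m:=T_{\Omega_s'\cap\{j(t)\in\Lambda_m\}},\qquad X_m:=\bigcup_{j\in\Lambda_m}Y_j^s .$$
By Case B, $\|U_m\|_q+\|U_m\|_{2q}\ls s^2$. The function $U_mf$ is supported in $X_m\times\rr$, and the sets $X_m$ are disjoint.

Let $W_m$ be the union of the intervals $5I$, where $j\in\Lambda_m$ and $I$ is a dyadic interval of length $2^j$ that meets $Y_j^s$. Regarding indicators as functions of $x$, we have $U_mf=U_m(\one_{W_m}f)$. Put $n_m:=\sum_{m'\le m}\one_{W_{m'}}$ and
$$W_{m,0}:=W_m\cap\{n_m\le4^s\},\qquad W_{m,k}:=W_m\cap\{2^{k-1}4^s<n_m\le2^k4^s\},\quad k\ge1.$$
For fixed $k$, each point lies in at most $2^k4^s$ of the sets $W_{m,k}$.

Let $j\in\Lambda_m$, and let $I_0$ be any interval of length $2^{j+1}$. All scales in the classes with $m'<m$ are smaller than $j$. So Lemma \ref{select}(iii) gives
$$n_m\le1+C4^s\sum_{m'<m}\big(M\one_{X_{m'}\cap3I_0}\big)^2\quad\text{on }I_0 .$$
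By the Fefferman--Stein inequality and the disjointness of the $X_{m'}$, it follows that $|W_{m,k}\cap I_0|\le C_r2^{-kr}|I_0|$ for every $r\in(1,\infty)$. Then \eqref{Ho} yields $\|U_m\one_{W_{m,k}}\|_2\le C_rs2^{-kr/3}$.

Take $r$ large and interpolate with the bound on $L^{2q}$. This gives $\|U_m\one_{W_{m,k}}\|_q\ls s^22^{-k}$. Consequently,
$$\|T_{\Omega_s'}f\|_q\le\sum_{k\ge0}\Big(\sum_m\|U_m(\one_{W_{m,k}}f)\|_q^q\Big)^{1/q}\ls\sum_{k\ge0}s^22^{-k}(2^k4^s)^{1/q}\|f\|_q\ls s^24^{s/q}\|f\|_q .$$

Given $p>2$, take $q>p$ and write $1/p=\theta/2+(1-\theta)/q$. By \eqref{L2},
$$\|T_{\Omega_s}\|_p\ls s^32^{-s\theta/4+2s/q}.$$
As $q\to\infty$, we have $\theta\to2/p$, so this bound is summable in $s$ for large $q$. This proves (a)$\Rightarrow$(b).

\subsection{Necessity of condition (a)}

Suppose that (a) fails, and let $A=4N$ with $N$ a large integer. There is $t_0$ at which the inequality in (a) is false. Replacing $\gamma$ by $\gamma(t_0\,\cdot)/(t_0\gamma'(t_0))$ does not change $\sup_u\|\mathcal C_{u,\gamma}\|_p$, so assume that $t_0=1$ and $\gamma'(1)=1$. Put $b:=\kappa(1)$. In the odd case, $b$ is bounded below by a positive constant independent of $A$.

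On $[1,A]$ we have $0\le b-\kappa\le e^{-A(1+b)}$. Therefore
\begin{equation}\label{nearexp}
|1-\gamma'(t)e^{-b(t-1)}|\le Ae^{-A(1+b)},\quad t\in[1,A].
\end{equation}
Let $E:=\bigcup_{k=0}^{N-1}[4k,4k+1]$, and define
$$u(x):=Ae^{b(A-x)},\qquad\vartheta(z):=\int_0^zAe^{b(A-1-w)}\,dw,\qquad g:=e^{i\vartheta}\one_E .$$
For $x\in E+2$ and $z\in E$, we have $1\le|x-z|\le A$. In particular, $g$ is an admissible test function by approximation, and
$$\mathcal C_{u,\gamma}g(x)=\int_Ee^{i\Phi(z)}\,\frac{dz}{x-z},\qquad\Phi(z):=u(x)\gamma(x-z)+\vartheta(z).$$

For $0\le z\le x-1$, \eqref{nearexp} gives
$$|\Phi'(z)|=\vartheta'(z)\,\big|1-\gamma'(x-z)e^{-b(x-z-1)}\big|\le A^2e^{-A}.$$
So $\Phi$ varies by less than $1$ on $[0,x-1]$. If $x\ge A/2$, this part of the integral has modulus $\gs\log A$.

For $z\ge x+1$, we have $\Phi'=\vartheta'\pm F$, where $F(z):=u(x)\gamma'(z-x)\ge A$. The sign is $+$ for even $\gamma$ and $-$ for odd $\gamma$, and $F\ge e^{2b}\vartheta'$. By Lemma \ref{osc}, each component of $E$ to the right of $x$ contributes $O(1/A)$, and their total is $O(1)$.

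Thus $\|\mathcal C_{u,\gamma}g\|_p\gs(\log A)\|g\|_p$. Since $A$ is arbitrarily large, (c) fails. This completes the proof of Theorem \ref{T1}.\qed

\section{Proof of Theorem \ref{T3}}\label{s4}

It suffices to disprove (c). The relation $\gamma(2t)=4\gamma(t)$ shows that $\gamma'(t)\approx t$ and that $\gamma''$ is bounded on $(0,\infty)$. Let $[t_1,t_2]\subset(0,\infty)$ be a maximal interval on which $\gamma$ is affine, say $\gamma(t)=at-b$. Then $a,b>0$. Put $\ell:=\log(t_2/t_1)$. For a constant $u>0$, the operator $\mathcal C_{u,\gamma}$ has the multiplier
$$\mathfrak m(u,\xi):=\pv\int_\rr e^{i(u\gamma(t)-\xi t)}\,\frac{dt}t=\mathfrak m(4u,2\xi).$$

We first evaluate $\mathfrak m(\rho,a\rho)$ as $\rho\to\infty$. Near $t=0$, the substitution $\tau=at-\gamma(t)$ turns $dt/t$ into $(1/\tau+O(1))\,d\tau$. By the Riemann--Lebesgue lemma, a small neighborhood of $0$ contributes $-i\pi+o(1)$. The phase is constant on $[t_1,t_2]$, and also on $[-t_2,-t_1]$ if $\gamma$ is odd. Elsewhere its derivative is nonzero and piecewise monotone, so van der Corput's lemma shows that the rest is $o(1)$. Hence
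\begin{equation}\label{asy}
\mathfrak m(\rho,a\rho)=-i\pi+\Psi(\rho b)+o(1),
\end{equation}
where $\Psi(\theta)=\ell e^{-i\theta}$ for even $\gamma$ and $\Psi(\theta)=-2i\ell\sin\theta$ for odd $\gamma$. In both cases $\Psi(\pm\pi/2)=\mp i\ell'$, with $\ell'=\ell$ or $2\ell$.

Choose $\lambda>0$ such that the binary expansion of $\lambda b/(2\pi)$ contains every finite word infinitely often. Fix $N$, and let $\xi_n:=a\lambda2^{5n}$ for $1\le n\le N$. By scaling,
$$\mathfrak m(\lambda2^{-k},\xi_n)=\mathfrak m(\rho,a\rho)\quad\text{with }\rho=\lambda2^{k+10n}.$$
For each $\sigma\in\{\pm1\}^N$ there are arbitrarily large $k$ such that, for every $n$, the number $\lambda b2^{k+10n}$ is within $2\pi2^{-10}$ of $\sigma_n\pi/2$ modulo $2\pi$. By \eqref{asy}, there is therefore a constant $u_\sigma>0$ with
$$|\mathfrak m(u_\sigma,\xi_n)+i\pi+i\ell'\sigma_n|\le\ell'/10,\quad1\le n\le N .$$
For every $x$, some $\sigma$ satisfies $|\sum_n\sigma_ne^{i\xi_nx}|\ge N/2$. Subtracting the estimates for $\sigma$ and $-\sigma$, we obtain
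\begin{equation}\label{big}
\max_\sigma\Big|\sum_n\mathfrak m(u_\sigma,\xi_n)e^{i\xi_nx}\Big|\ge\frac25\ell'N,\quad\forall\,x\in\rr .
\end{equation}

Let $g_R(x):=\chi(x/R)\sum_ne^{i\xi_nx}$, where $\chi\in C_c^\infty$ equals $1$ on $[0,1]$. Since the $\xi_n$ are lacunary, $\|g_R\|_p\ls N^{1/2}R^{1/p}$ for large $R$. Moreover, as $R\to\infty$,
$$\mathcal C_{u_\sigma,\gamma}g_R(x)-\chi(x/R)\sum_n\mathfrak m(u_\sigma,\xi_n)e^{i\xi_nx}\to0\quad\text{uniformly in }x.$$
Indeed, for fixed $N$ and large $T$, the range $|t|\le T$ contributes $O(T/R)$, and the range $|t|>T$ contributes $O(1/T)$ by van der Corput's lemma.

Finally, let $u(x):=u_{\sigma(x)}$, where $\sigma(x)$ is a measurable maximizer in \eqref{big}. Then $\|\mathcal C_{u,\gamma}\|_p\gs N^{1/2}$. Since $N$ is arbitrary, (c) fails.\qed

\end{document}
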